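\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\title[Short proofs for balanced threefolds and LCK manifolds]
{Constant holomorphic sectional curvature on balanced threefolds and LCK manifolds: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

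\begin{document}

\begin{abstract}
A well-known problem in Hermitian geometry asks which compact manifolds have constant holomorphic sectional curvature. Chen and Li answered it for the Chern connection of a balanced threefold when the constant is nonpositive, and for every canonical metric connection of a locally conformally K\"ahler manifold. We give short, self-contained proofs of these theorems. The first follows from one linear equation for the torsion. For the second, a cubic differential equation along a geodesic and the divergence theorem replace the classification theorems of Bryant, Kamishima and Fried.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Up to scaling, a complete K\"ahler manifold of constant holomorphic sectional curvature is covered by $\C\mathbb P^n$, $\C^n$ or $\C\mathbb H^n$. This rests on the fact that the holomorphic sectional curvature of a K\"ahler metric determines its curvature tensor. For the Chern connection $\nabla^c$ of a general Hermitian metric, the holomorphic sectional curvature $H^c$ determines only a symmetrization of that tensor. The following conjecture has guided the search for Hermitian space forms.

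\begin{conjecture}\label{conj}
A compact Hermitian manifold of dimension $n\geq2$ with $H^c$ equal to a constant $c$ is K\"ahler when $c\neq0$, and Chern flat when $c=0$.
\end{conjecture}

Surfaces were treated by Balas--Gauduchon \cite{BG} and Apostolov--Davidov--Mu\v skarov \cite{ADM}. A metric is \emph{balanced} if its fundamental form satisfies $d\omega^{n-1}=0$. Extending work of Ma--Nie \cite{MaNie}, Chen and Li proved the following.

\begin{theorem}[\cite{ChenLi}]\label{thm:balanced}
A compact balanced threefold with $H^c\equiv c\leq0$ is K\"ahler if $c<0$, and is Chern flat if $c=0$.
\end{theorem}

More general results have since been obtained by longer arguments. The case $c\neq0$ of Conjecture~\ref{conj} was proved by Qin--Tian \cite{QinTian} for threefolds and by Wang--Zheng \cite{WangZheng} in all dimensions. The case $c=0$ holds for threefolds by Chen--Zheng \cite{ChenZheng3}, and fails for $n\geq7$ \cite{QinTian}.

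The same question can be asked for other connections. Let $\nabla^{LC}$ be the Levi-Civita connection, and let $\nabla^l_UV=\frac12\bigl(\nabla^{LC}_UV-J\nabla^{LC}_U(JV)\bigr)$ be its Hermitian projection. The \emph{Gauduchon connections} \cite{Gauduchon} and the \emph{canonical metric connections} are
\[
 \nabla^t=t\nabla^c+(1-t)\nabla^l,
 \qquad
 \mathcal D^t_s=(1-s)\nabla^t+s\nabla^{LC},
\]
where $(t,s)$ ranges over $\Omega=\{s\neq1\}\cup\{(0,1)\}\subset\R^2$. Chen--Nie \cite{ChenNie} found that the admissible metrics on isosceles Hopf manifolds (Definition~\ref{def:admissible}) have pointwise constant holomorphic sectional curvature for parameters on the curve
\[
 \Gamma=\{(t,s):(1-t+ts)^2+s^2=4\}.
\]
The main result of Chen and Li says that, up to coverings, these are the only non-K\"ahler examples among compact locally conformally K\"ahler (LCK) manifolds.

\begin{theorem}[\cite{ChenLi}]\label{thm:gauduchon}
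Let $(M^n,h)$, $n\geq2$, be a connected compact LCK manifold on which $\nabla^t$ has pointwise constant holomorphic sectional curvature $\kappa$. If $h$ is not K\"ahler, then $t\in\{-1,3\}$ and $(M,h)$ is holomorphically covered by an isosceles Hopf manifold with an admissible metric. If in addition $\kappa$ is constant, then $\kappa=0$ and that metric is a constant multiple of the standard Hopf metric.
\end{theorem}

\begin{theorem}[\cite{ChenLi}]\label{thm:canonical}
Theorem~\ref{thm:gauduchon} remains true when $\nabla^t$ is replaced by $\mathcal D^t_s$, $(t,s)\in\Omega$, and the conclusion $t\in\{-1,3\}$ is replaced by $(t,s)\in\Gamma$.
\end{theorem}

For constant $\kappa$, the Chern case is due to Chen--Chen--Nie \cite{CCN} and Huang--Wan \cite{HuangWan}, and the Levi-Civita and Bismut cases to Chen--Zheng \cite{ChenZhengLCK}.

The purpose of this paper is to give simpler proofs of these three theorems. The proof of Theorem~\ref{thm:canonical} in \cite{ChenLi} starts, as in \cite{HuangWan}, from the Bochner-flatness of the K\"ahler cover. It then invokes three global results: the classification of compact Bochner--K\"ahler manifolds \cite{Kamishima94,Bryant}, the uniformization of Bochner-flat LCK manifolds \cite{Kamishima06}, and the classification of closed similarity manifolds \cite{Fried}. We keep the starting point and use none of these three results. They are replaced, respectively, by Propositions~\ref{prop:compact}, \ref{prop:flat} and \ref{prop:hopf}. The main observation is that, in the strictly LCK case, the scalar curvature of the cover is a concave function, and one integration then shows that the cover is flat.

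For Theorem~\ref{thm:balanced}, we show that the Chern torsion satisfies the pointwise equation
\begin{equation}\label{eq:eigen}
 \sum_k\bigl(\nabla^c_k\nabla^c_{\bar k}+2\nabla^c_{\bar k}\nabla^c_k\bigr)T=-17c\,T,
\end{equation}
and integrate by parts once. The derivation imitates the vector calculus formula for the curl of a curl. It needs no normal form for $T$, no decomposition of $\nabla^cT$, and no formula for $\partial\bar\partial\omega$.

Several ingredients are borrowed, although we prove all of them. Lemma~\ref{lem:conformal} is a formula of Chen--Nie \cite{ChenNie}, and Lemma~\ref{lem:structure} consists of Bryant's structure equations \cite{Bryant}. Proposition~\ref{prop:compact} is a known theorem \cite{Kamishima94,Bryant}, and its proof by comparing a Killing field at two zeros is in the spirit of \cite{Derdzinski,Bryant}. The use of $e^{-af}$, the integration that ends Section~\ref{sec:gck}, and the identification of $\Gamma$ by scaling follow \cite{ChenLi}, which builds on \cite{HuangWan,ChenZhengLCK}. We encode $T$ as a symmetric tensor as in \cite{ChenZheng3}. The integrated form of \eqref{eq:eigen} is a combination of two identities in \cite[\S8]{ChenLi}. For $c=0$, \eqref{eq:eigen} can also be extracted from formulas in \cite[\S3]{ChenZheng3}, which come from a transport equation for the curvature.

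Section~\ref{sec:preliminaries} fixes the notation. Sections~\ref{sec:curvature}--\ref{sec:strict} prove Theorem~\ref{thm:canonical}, whose case $s=0$ is Theorem~\ref{thm:gauduchon}. Section~\ref{sec:balanced} proves Theorem~\ref{thm:balanced} and depends only on \S\ref{subsec:notation}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Curvature and holomorphic sectional curvature}\label{subsec:notation}

Metrics are extended complex bilinearly. Components refer to a unitary frame $\{e_i\}$ of $T^{1,0}M$, and repeated indices are summed unless stated otherwise. For a connection $\nabla$ preserving a Hermitian metric $h$, put
\[
 R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]},
 \qquad
 R_{i\bar jk\bar l}=h\bigl(R(e_i,\bar e_j)e_k,\bar e_l\bigr).
\]
The holomorphic sectional curvature is $H(X)=R(X,\bar X,X,\bar X)/|X|^4$ for $X\neq0$ of type $(1,0)$. It is \emph{pointwise constant} if it depends only on the base point. By polarization, a tensor $K_{i\bar jk\bar l}$ that is symmetric in $i,k$ and in $j,l$ is determined by the values $K(X,\bar X,X,\bar X)$.

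On a K\"ahler manifold, subscripts on a function and indices after a comma denote covariant derivatives. For real $u$ we write $|\partial u|^2=u_iu_{\bar i}$ and $\Delta u=u_{i\bar i}=\frac12\Div\grad u$. Since $\partial\bar\partial u$ is closed, $u_{i\bar j,k}$ is symmetric in $i,k$. The trace-free part of a Hermitian tensor $A$ is $A^\circ$. For $n\geq2$, taking $k=j\neq i$ shows that
\begin{equation}\label{eq:schur}
 \alpha_i\delta_{kj}=\alpha_k\delta_{ij}\ \text{ for all }i,j,k
 \quad\Longrightarrow\quad\alpha=0.
\end{equation}

\subsection{LCK metrics and weights on the universal cover}

Let $(M^n,h)$, $n\geq2$, be a connected compact LCK manifold, so that $d\omega_h=\theta\wedge\omega_h$ with $\theta$ closed. On the universal cover $\tM$, write the lift of $\theta$ as $2\,df$. The lift of $h$ is then
\[
 \widetilde h=e^{2f}g,\qquad g\text{ K\"ahler},
\]
and $h$ is K\"ahler exactly when $f$ is constant. A deck transformation $\gamma$ preserves $df$ and $\widetilde h$, so there is $r_\gamma>0$ with
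\[
 f\circ\gamma=f-\log r_\gamma,\qquad \gamma^*g=r_\gamma^2g.
\]
If every $r_\gamma$ equals $1$, then $f$ and $g$ descend to $M$, and $h$ is \emph{globally conformally K\"ahler}. Otherwise $h$ is \emph{strictly LCK}. Through Section~\ref{sec:strict}, $\nabla$, $R$, frames, norms and gradients refer to $g$.

A function $u$ on $\tM$ has \emph{weight} $w$ if $u\circ\gamma=r_\gamma^wu$ for all $\gamma$. For example, $e^{2f}$ has weight $-2$. Deck transformations preserve $\nabla$. Hence, if $u$ has weight $w$, then $|\nabla^ku|$ has weight $w-k$ and $\Delta u$ has weight $w-2$. In the strictly LCK case, a constant of nonzero weight is zero.

\begin{lemma}\label{lem:weight}
Let $u$ be a smooth real function of weight $-2$ with $\Delta u\geq0$. If $u\geq0$, or if $\nabla du\geq0$, then $\Delta u=0$.
\end{lemma}

\begin{proof}
Put $\phi=u^{n-2}$ in the first case, and $\phi=|\grad u|^q$ with $q=(2n-4)/3$ in the second; thus $\phi=1$ if $n=2$. The field $Z=\phi\grad u$ is $C^1$, because $v\mapsto|v|^qv$ is $C^1$ for $q\geq0$. The difference $\Div Z-2\phi\Delta u$ equals
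\[
 (n-2)u^{n-3}|\grad u|^2
 \quad\text{or}\quad
 q|\grad u|^{q-2}\,\nabla du(\grad u,\grad u),
\]
read as $0$ when $n=2$ or $\grad u=0$. So $\Div Z\geq2\phi\Delta u\geq0$.

Pullback by $\gamma$ multiplies $\phi$, $\grad u$ and $dV_g$ by $r_\gamma^{4-2n}$, $r_\gamma^{-4}$ and $r_\gamma^{2n}$. Hence $\iota_ZdV_g$ descends to $M$, and Stokes' theorem gives $\phi\Delta u=0$. On the open set $\{\Delta u>0\}$ we then have $\phi=0$, so $u$ is locally constant there. This set is therefore empty.
\end{proof}

\subsection{Isosceles Hopf manifolds}

Let $D$ be a diagonal matrix whose diagonal entries all have modulus $r\in(0,1)$. The quotient $M_D=(\C^n\setminus\{0\})/\langle D\rangle$ is an \emph{isosceles Hopf manifold}. Let $g_0$ be the Euclidean metric for which the $\partial/\partial z_i$ form a unitary frame.

\begin{definition}[\cite{ChenNie}]\label{def:admissible}
A metric on $M_D$ is \emph{admissible} if its lift is a positive constant multiple of $g_0/Q_{\mathsf A}$, where
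\[
 Q_{\mathsf A}(z)=|z|^2+2\operatorname{Re}(z^{\mathsf T}\mathsf Az),\qquad
 \mathsf A^{\mathsf T}=\mathsf A,\qquad
 \mathsf A\overline{\mathsf A}<\tfrac14I,\qquad
 D^{\mathsf T}\mathsf AD=r^2\mathsf A.
\]
The \emph{standard Hopf metric} is the one with lift $g_0/|z|^2$.
\end{definition}

\section{The conformal curvature identity and the structure equations}\label{sec:curvature}

In Sections~\ref{sec:curvature}--\ref{sec:strict}, the connection $\mathcal D=\mathcal D^t_s$ of $h$ has pointwise constant holomorphic sectional curvature $\kappa$. We lift both to $\tM$ and set
\[
 p=1-t+ts,\qquad a=\tfrac12(p^2+s^2)\geq0,\qquad
 A_{i\bar j}=f_{i\bar j}-af_if_{\bar j}.
\]
The tensor $A$ is deck invariant, and $(t,s)\in\Gamma$ means $a=2$.

\subsection{The conformal curvature formula}

\begin{lemma}\label{lem:conformal}
For every $g$-unit vector $X$ of type $(1,0)$,
\begin{equation}\label{eq:conformal}
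 e^{2f}\kappa=R(X,\bar X,X,\bar X)-2A(X,\bar X)-2a|\partial f|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $Y$ of type $(1,0)$, the connections of $\widetilde h=e^{2f}g$ are
\begin{gather*}
 \nabla^c_UY=\nabla_UY+2\,\partial f(U)Y,\qquad
 \nabla^l_UY=(\nabla^{LC}_UY)^{1,0},\\
 \nabla^{LC}_UY=\nabla_UY+(Uf)Y+(Yf)U-g(U,Y)\grad f.
\end{gather*}
Also $\mathcal D=\nabla^c+p(\nabla^l-\nabla^c)+s(\nabla^{LC}-\nabla^l)$. Write $\mathcal D=\nabla+\Theta$, and let $W=f_{\bar i}e_i-(\bar Xf)X$ be the part of $(\grad f)^{1,0}$ orthogonal to $X$. Then
\begin{equation}\label{eq:Theta}
 \Theta_XX=2(Xf)X,\qquad
 \Theta_{\bar X}X=-pW-s\overline W,\qquad
 g(\Theta_{\bar X}X,\bar X)=0.
\end{equation}
Since $\nabla$ is torsion-free,
\[
 (R^{\mathcal D}-R)(X,\bar X)X
 =(\nabla_X\Theta)_{\bar X}X-(\nabla_{\bar X}\Theta)_XX
 -\Theta_{\bar X}\Theta_XX+\Theta_X\Theta_{\bar X}X.
\]
Apply $g(\cdot,\bar X)$, after extending $X$ to a unit field with $\nabla X=0$ at the given point. The left side gives $e^{2f}\kappa-R(X,\bar X,X,\bar X)$. By \eqref{eq:Theta}, the first three terms on the right give $0$, $-2\nabla df(X,\bar X)$ and $0$. Next, $\mathcal D\widetilde h=0$ means that $g(\Theta_XU,V)+g(U,\Theta_XV)=2(Xf)g(U,V)$. So the last term gives
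\[
 -g\bigl(\Theta_{\bar X}X,\Theta_X\bar X\bigr)
 =-(p^2+s^2)|W|^2=-2a\bigl(|\partial f|^2-|Xf|^2\bigr).
\]
Adding these contributions proves \eqref{eq:conformal}.
\end{proof}

\subsection{Bochner-flatness and the structure equations}

There is a unique Hermitian tensor $P$, with trace $\tau=\tr P$, such that
\[
 4P+2\tau g=-2A-\bigl(e^{2f}\kappa+2a|\partial f|^2\bigr)g.
\]
It is deck invariant, so $\tau$ and $|P|$ have weight $-2$. Moreover,
\begin{equation}\label{eq:AP}
 A^\circ=-2P^\circ.
\end{equation}
By \eqref{eq:conformal}, $R(X,\bar X,X,\bar X)=-4P(X,\bar X)|X|^2-2\tau|X|^4$ for all $X$ of type $(1,0)$. Polarization gives
\begin{equation}\label{eq:bochner}
 -R_{i\bar jk\bar l}
 =P_{i\bar j}\delta_{kl}+P_{k\bar j}\delta_{il}+P_{i\bar l}\delta_{kj}+P_{k\bar l}\delta_{ij}
 +\tau(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}),
\end{equation}
which says that $g$ is Bochner-flat.

\begin{lemma}\label{lem:structure}
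There is a constant $C$ such that
\begin{gather}
 P_{i\bar j,k}=\tau_i\delta_{kj},\qquad
 P_{i\bar j,\bar l}=\tau_{\bar j}\delta_{il},\qquad
 \tau_{ik}=0,\label{eq:dP}\\
 \tau_{i\bar j}=P_{i\bar r}P_{r\bar j}+\tau P_{i\bar j}+V\delta_{ij},
 \qquad V=\tfrac12\bigl(|P|^2+\tau^2\bigr)+C.\label{eq:hess}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:bochner}, the Ricci tensor is $-(n+2)N$, where $N=P+\tau g$. The second Bianchi identity gives
\[
 N_{i\bar j,k}=N_{k\bar j,i},\qquad
 N_{i\bar l,l}=(n+1)\tau_i,\qquad
 -R_{i\bar jk\bar l,l}=(n+2)N_{i\bar j,k}.
\]
The right side of \eqref{eq:bochner} is unchanged when $(P,\tau)$ is replaced by $(N,-\tau)$. Taking its divergence in this form, we get
\[
 (n+2)N_{i\bar j,k}=2N_{i\bar j,k}+n(\tau_i\delta_{kj}+\tau_k\delta_{ij}).
\]
This is the first formula in \eqref{eq:dP}, and the second is its conjugate. The third follows from $P_{i\bar j,km}=P_{i\bar j,mk}$ and \eqref{eq:schur}.

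At a point, choose a frame with $P=\diag(\mu_1,\dots,\mu_n)$. With no summation, the Ricci identity for $P_{i\bar j,\bar lk}-P_{i\bar j,k\bar l}$ reads
\[
 \tau_{k\bar j}\delta_{il}-\tau_{i\bar l}\delta_{kj}=(\mu_i-\mu_j)R_{k\bar li\bar j}.
\]
For $l=i\neq j$, by \eqref{eq:bochner}, it becomes
\[
 \tau_{k\bar j}-\tau_{i\bar i}\delta_{kj}=(\mu_j-\mu_i)(\mu_i+\mu_j+\tau)\delta_{kj}.
\]
So $(\tau_{k\bar j})$ is diagonal, and $\tau_{j\bar j}-\mu_j^2-\tau\mu_j$ is independent of $j$. This proves the first formula in \eqref{eq:hess} for some smooth real function $V$. Differentiating it gives
\[
 \tau_{i\bar j,k}=\tau_iP_{k\bar j}+\tau_kP_{i\bar j}
 +(P_{i\bar r}\tau_r+\tau\tau_i)\delta_{kj}+V_k\delta_{ij}.
\]
The left side is symmetric in $i,k$. By \eqref{eq:schur} and \eqref{eq:dP}, $V_i=P_{i\bar r}\tau_r+\tau\tau_i=\frac12(|P|^2+\tau^2)_i$.
\end{proof}

\subsection{The exceptional parameters}

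The next two sections show that $A^\circ=0$. We record the consequence first.

\begin{lemma}\label{lem:exceptional}
Suppose that $A^\circ=0$ and $h$ is not K\"ahler. Then $h$ is strictly LCK, $a=2$, and $\xi=e^{-2f}$ satisfies $\xi_{i\bar j}=\lambda\delta_{ij}$ for a constant $\lambda>0$.
\end{lemma}

\begin{proof}
Write $e^{-af}A_{i\bar j}=b\,\delta_{ij}$, where $b$ is real and has weight $a-2$. The left side is $u_{i\bar j}$ for $u=\int_0^fe^{-ax}\,dx$. By the symmetry of $u_{i\bar j,k}$ and \eqref{eq:schur}, $b$ is constant. We have
\[
 \Delta e^{2f}=2e^{2f}\bigl(nbe^{af}+(a+2)|\partial f|^2\bigr).
\]
If $b\geq0$, Lemma~\ref{lem:weight} would give $df=0$. Hence $b<0$. Then $f$ has no minimum, since $A\geq0$ at a minimum. Thus $f$ does not descend to $M$, and $h$ is strictly LCK. The nonzero constant $b$ must now have weight zero, so $a=2$. Finally, $\xi_{i\bar j}=-2e^{-2f}A_{i\bar j}=-2b\,\delta_{ij}$.
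\end{proof}

\section{The globally conformally K\"ahler case}\label{sec:gck}

Suppose that $f$ and $g$, and hence $P$, descend to the compact manifold $M$.

\begin{proposition}\label{prop:compact}
The function $\tau$ is constant.
\end{proposition}

\begin{proof}
Suppose not. Since $\tau_{ik}=0$, the field $K=J\grad\tau$ is a nontrivial Killing field, and $\nabla_{e_k}K=\ii\,\tau_{k\bar j}e_j$. At a maximum point of $\tau$ we have $K=0$, and therefore $\nabla K\neq0$. By \eqref{eq:hess}, there is a frame at this point with
\[
 P=\diag(x_0,\mu_2,\dots,\mu_n),\qquad \tau_{1\bar1}<0.
\]
Transport it parallelly along the geodesic $\zeta$ with initial velocity $e_1+\bar e_1$. By Lemma~\ref{lem:structure}, the pair $\bigl(P,(\tau_i)\bigr)$ solves the autonomous system
\[
 P_{i\bar j}'=\tau_i\delta_{1j}+\overline{\tau_j}\,\delta_{i1},
 \qquad
 \tau_i'=\tau_{i\bar1}=P_{i\bar r}P_{r\bar1}+\tau P_{i\bar1}+V\delta_{i1}.
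\]
This system is tangent to the real affine plane
\[
 P=\diag(x,\mu_2,\dots,\mu_n),\qquad(\tau_i)=(y,0,\dots,0),\qquad x,y\in\R,
\]
so the solution stays in that plane. There $\tau_{1\bar1}=x^2+\tau x+V$ is a quadratic polynomial in $x$ with leading coefficient $3$. Write it as $F'(x)$, where $F$ is the monic cubic with $F(x_0)=0$. Since $y(0)=0$, we obtain
\[
 x'=2y,\qquad y'=F'(x),\qquad y^2=F(x).
\]
As $F'(x_0)<0$, the cubic has three real roots $x_-<x_0<x_+$. The function $x$ decreases from $x_0$ and reaches $x_-$ at the finite time $\ell=\int_{x_-}^{x_0}dx/(2\sqrt{F(x)})$. Then $y(\ell)=0$, so $K$ also vanishes at $\zeta(\ell)$.

The flow $\Phi_\vartheta$ of $K$ fixes $\zeta(0)$ and $\zeta(\ell)$, with differential $\exp(\vartheta\nabla K)$ at both points. It multiplies $e_1$ by $e^{\ii\vartheta F'(x_0)}$ at the first point and by $e^{\ii\vartheta F'(x_-)}$ at the second. Since $\Phi_\vartheta$ is an isometry, each factor equals $1$ if and only if $\Phi_\vartheta\circ\zeta=\zeta$. Hence $|F'(x_0)|=|F'(x_-)|$. But
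\[
 |F'(x_0)|=(x_0-x_-)(x_+-x_0)<(x_0-x_-)(x_+-x_-)=|F'(x_-)|,
\]
a contradiction.
\end{proof}

By \eqref{eq:dP} and \eqref{eq:AP}, $A^\circ$ is now parallel. Since $(e^{-af}f_i)_{,\bar j}=e^{-af}A_{i\bar j}$, the divergence theorem gives
\[
 0=\int_M\bigl(e^{-af}f_iA^\circ_{j\bar i}\bigr)_{,\bar j}\,dV_g
 =\int_Me^{-af}|A^\circ|^2\,dV_g.
\]
So $A^\circ=0$, and $h$ is K\"ahler by Lemma~\ref{lem:exceptional}.

\section{The strictly LCK and globally constant cases}\label{sec:strict}

In this section $h$ is strictly LCK. In particular, it is not K\"ahler.

\subsection{Flatness of the K\"ahler cover}

\begin{proposition}\label{prop:flat}
The tensor $P$ vanishes, and $g$ is flat.
\end{proposition}

\begin{proof}
The trace of \eqref{eq:hess} shows that $V$, and hence the constant $C$, has weight $-4$. So $C=0$. If $\mu_j$ are the eigenvalues of $P$, those of $(\tau_{i\bar j})$ are therefore
\[
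 \mu_j^2+\tau\mu_j+\tfrac12\tau^2+\tfrac12|P|^2\ \geq\ \tfrac12|P|^2.
\]
Together with $\tau_{ik}=0$, this gives $\nabla d\tau\geq0$ and $\Delta\tau\geq\frac n2|P|^2$. Lemma~\ref{lem:weight} yields $P=0$, and \eqref{eq:bochner} yields $R=0$.
\end{proof}

By \eqref{eq:AP} and Lemma~\ref{lem:exceptional}, we conclude that $(t,s)\in\Gamma$ and
\[
 \widetilde h=g/\xi,\qquad \xi_{i\bar j}=\lambda\delta_{ij},
\]
where $\xi>0$ has weight $2$ and $\lambda>0$ is constant.

\subsection{The Hopf cover and the admissible metric}

Since $\tM$ is flat and simply connected, it has a parallel unitary coframe $dz_1,\dots,dz_n$. The map $z\colon\tM\to\C^n$ is holomorphic and $g=z^*g_0$. Fix a deck transformation $\gamma$ with $r=r_\gamma<1$. Then $z\circ\gamma=rUz+v$ for a unitary matrix $U$ and a vector $v$. After moving the fixed point of this affine map to the origin and diagonalizing $U$, we have $z\circ\gamma=Dz$, where $D$ is diagonal with diagonal entries of modulus $r$.

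\begin{proposition}\label{prop:hopf}
We have $\xi=Q(z)$ for a positive definite real quadratic form $Q$ with $Q\circ D=r^2Q$. The map $z$ is a biholomorphism onto $\C^n\setminus\{0\}$.
\end{proposition}

\begin{proof}
Since $\xi_{i\bar j}$ is constant, the functions $\xi_{ijk}$ are holomorphic. The function $u=\sum|\xi_{ijk}|^2$ has weight $-2$, and $\Delta u=\sum|\xi_{ijkl}|^2$. By Lemma~\ref{lem:weight}, the $\xi_{ijk}$ are constant. Then $u$ is a constant of weight $-2$, so $u=0$. All third derivatives of $\xi$ thus vanish, and $\xi=Q(z)$ for a real polynomial $Q$ of degree at most two. The identity $Q\circ D=r^2Q$ holds on the open set $z(\tM)$, hence on $\C^n$. It gives $Q(0)=r^2Q(0)$ and $r|dQ(0)|=r^2|dQ(0)|$, so $Q$ is a quadratic form.

Because $\xi$ has weight $2$, the field $\grad\xi$ and the symmetric endomorphism $B=\nabla\grad\xi$ are invariant under all deck transformations. So is the field $Y=\psi(B)\grad\xi$, where $\psi(x)=1/x$ for $x>0$ and $\psi(x)=0$ for $x\leq0$. In the coordinates $z$, the matrix $B$ is constant and $\grad\xi=Bz$. Hence $Y=Ez$, where $E$ is the orthogonal projection of $\R^{2n}$ onto the sum of the positive eigenspaces of $B$. If $E$ has rank $k$, then $\Div Y=k$ and $Y\xi=2Q(Ez)\geq2\xi$. Since $dV_{\widetilde h}=\xi^{-n}dV_g$,
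\[
 \Div_{\widetilde h}Y=k-n\,\frac{Y\xi}{\xi}\leq k-2n.
\]
The left side has integral zero over $M$. Therefore $k=2n$, and $Q$ is positive definite.

As $\xi>0$, the map $z$ omits $0$. It is a local isometry from the complete manifold $(\tM,\widetilde h)$ to $(\C^n\setminus\{0\},g_0/Q)$, hence a covering. The target is simply connected, so $z$ is bijective.
\end{proof}

Thus $M_D=\tM/\langle\gamma\rangle\to M$ is a holomorphic covering, and the lift of $h$ to $\C^n\setminus\{0\}$ is $g_0/Q$. Since $Q_{i\bar j}=\lambda\delta_{ij}$, we can write $Q=\lambda Q_{\mathsf A}$ with $\mathsf A$ symmetric. The identity $Q\circ D=r^2Q$ gives $D^{\mathsf T}\mathsf AD=r^2\mathsf A$. By the Autonne--Takagi factorization, $\mathsf A=U_0^{\mathsf T}\diag(\sigma_1,\dots,\sigma_n)U_0$ with $U_0$ unitary and $\sigma_j\geq0$. In the coordinates $x_j+\ii y_j=(U_0z)_j$,
\begin{equation}\label{eq:takagi}
 Q=\lambda\sum_j\bigl((1+2\sigma_j)x_j^2+(1-2\sigma_j)y_j^2\bigr).
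\end{equation}
Positivity gives $\sigma_j<\frac12$. The eigenvalues of $\mathsf A\overline{\mathsf A}$ are the $\sigma_j^2$, so the metric is admissible.

\subsection{The globally constant case}

With $R=0$ and $a=2$, formula \eqref{eq:conformal} becomes
\[
 \kappa=\lambda-|\partial Q|^2/Q.
\]
By \eqref{eq:takagi}, $\kappa=-2\lambda\sigma_j$ on the $x_j$-axis and $\kappa=2\lambda\sigma_j$ on the $y_j$-axis. If $\kappa$ is constant, then $\kappa=0$ and every $\sigma_j$ vanishes, so $\widetilde h=g_0/(\lambda|z|^2)$. This completes the proof of Theorems~\ref{thm:gauduchon} and \ref{thm:canonical}.\qed

\section{The torsion equation and the balanced classification}\label{sec:balanced}

In this section $(M^3,g)$ is a balanced threefold with $H^c\equiv c$. We write $\nabla$, $T$ and $R$ for its Chern connection, torsion and curvature, with $T(e_i,e_k)=T^l_{ik}e_l$. Symbols such as $\nabla_m\nabla_{\bar j}$ denote components of the second covariant derivative.

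\subsection{Chern torsion and Chern--Ricci contractions}

The balanced condition is $T^k_{ik}=0$ \cite{Michelsohn}. The curvature has type $(1,1)$, and $T(e_i,\bar e_j)=0$. Let $\rho_{i\bar j}=R_{i\bar jk\bar k}$, and let $\eps$ be the alternating symbol. The first Bianchi identity, and the closedness of the Chern--Ricci form $-\ii\,\partial\bar\partial\log\det g$, give
\begin{align}
 R_{k\bar ji\bar l}-R_{i\bar jk\bar l}&=\nabla_{\bar j}T^l_{ik},\label{eq:B1}\\
 \eps_{mik}\bigl(\nabla_mT^l_{ik}+T^r_{mi}T^l_{rk}\bigr)&=0,\label{eq:B2}\\
 \nabla_m\rho_{i\bar l}-\nabla_i\rho_{m\bar l}&=-T^r_{mi}\rho_{r\bar l}.\label{eq:B3}
\end{align}
The polarized form of $H^c\equiv c$ is
\begin{equation}\label{eq:polar}
 R_{i\bar jk\bar l}+R_{k\bar ji\bar l}+R_{i\bar lk\bar j}+R_{k\bar li\bar j}
 =2c(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).
\end{equation}
Set $l=k$ and sum in \eqref{eq:B1}, in its conjugate, and in \eqref{eq:polar}. With one further trace, this gives
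\begin{equation}\label{eq:ricci}
 R_{k\bar ji\bar k}=R_{i\bar kk\bar j}=\rho_{i\bar j},\qquad
 R_{k\bar ki\bar j}=8c\,\delta_{ij}-3\rho_{i\bar j},\qquad
 \tr\rho=6c.
\end{equation}

\subsection{The torsion equation}

\begin{proposition}\label{prop:eigen}
One has $\nabla_k\nabla_{\bar k}T+2\nabla_{\bar k}\nabla_kT=-17c\,T$.
\end{proposition}

\begin{proof}
Let $K_M$ be the canonical bundle. The parallel isomorphism $\Lambda^2(T^{1,0}M)^*\cong T^{1,0}M\otimes K_M$ identifies $T$ with a $K_M$-valued two-tensor $S$, through
\[
 T^l_{ik}=\eps_{ikp}S^{pl}.
\]
It suffices to prove the equation for $S$. The balanced condition says that $S$ is symmetric. The quadratic term of \eqref{eq:B2} is then $2S^{kr}T^l_{rk}=0$, so $\nabla_pS^{pl}=0$. Since $K_M$ has curvature $-\rho$, the Ricci identity for $S$ is
\begin{equation}\label{eq:commute}
 (\nabla_m\nabla_{\bar j}-\nabla_{\bar j}\nabla_m)S^{pl}
 =R_{m\bar jr\bar p}S^{rl}+R_{m\bar jr\bar l}S^{pr}-\rho_{m\bar j}S^{pl}.
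\end{equation}
Put $W^{jl}=S^{jr}\rho_{r\bar l}+S^{lr}\rho_{r\bar j}$. Contracting \eqref{eq:commute} over $m=j$ and over $m=p$, and using \eqref{eq:ricci}, we get
\begin{align}
 \nabla_k\nabla_{\bar k}S-\nabla_{\bar k}\nabla_kS&=10cS-3W,\label{eq:difference}\\
 \nabla_p\nabla_{\bar j}S^{pl}&=R_{p\bar jr\bar l}S^{pr}.\label{eq:graddiv}
\end{align}
Contracting \eqref{eq:B1} over $j=k$ gives
\[
 \eps_{ikp}\nabla_{\bar k}S^{pl}=8c\,\delta_{il}-4\rho_{i\bar l}.
\]
Apply $\eps_{jmi}\nabla_m$ to this equation. Using $\eps_{jmi}\eps_{ikp}=\delta_{jk}\delta_{mp}-\delta_{jp}\delta_{mk}$ on the left and \eqref{eq:B3} on the right, we find
\[
 \nabla_p\nabla_{\bar j}S^{pl}-\nabla_k\nabla_{\bar k}S^{jl}
 =2\eps_{jmi}T^r_{mi}\rho_{r\bar l}=4S^{jr}\rho_{r\bar l}.
\]
Now take the part symmetric in $j,l$. By \eqref{eq:graddiv} and \eqref{eq:polar}, the first term contributes $cS^{jl}$. Hence
\begin{equation}\label{eq:laplacian}
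 \nabla_k\nabla_{\bar k}S=cS-2W.
\end{equation}
Three times \eqref{eq:laplacian} minus twice \eqref{eq:difference} is the required equation.
\end{proof}

\subsection{Proof of the balanced theorem}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
For a vector field $X$ of type $(1,0)$, the Chern divergence $\nabla_kX^k$ differs from the Riemannian divergence by $T^k_{ki}X^i=0$. So it integrates to zero over the compact manifold $M$, as does its conjugate. Pairing Proposition~\ref{prop:eigen} with $T$ and integrating by parts, we obtain
\[
 \int_M\bigl(|\nabla^{0,1}T|^2+2|\nabla^{1,0}T|^2\bigr)\,dV=17c\int_M|T|^2\,dV.
\]
If $c<0$, then $T=0$ and $g$ is K\"ahler. If $c=0$, then $\nabla T=0$. By \eqref{eq:B1} and its conjugate, the four terms on the left of \eqref{eq:polar} are then equal, so $R=0$.
\end{proof}

\end{document}
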